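\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,booktabs,fullpage}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\ttg}{\mathtt{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dS}{d_\Sigma}
\newcommand{\oS}{\omega_\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of Poincar\'e--Einstein 4-manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the existence theorems of Li and Liu for Einstein 4-manifolds with one Poincar\'e--Einstein end and one cusp. The cusp may be real hyperbolic, complex hyperbolic, or a bundle of two-dimensional cusps over a hyperbolic surface. All cases reduce to one divergence-form equation on a half-cylinder. It is solved by a fixed point argument, and the Poincar\'e inequality gives the decay of the solution. Positivity of the resulting metric follows from the convexity of a function of one variable. No continuity method or stability estimate is needed.
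\end{abstract}

\maketitle

\section{Introduction}

This paper concerns complete Einstein $4$-manifolds $(M,h)$, with $\Ric_h=-3h$, that have one expanding end and one end of finite volume. Li and Liu \cite{LL2} constructed infinite-dimensional families of such manifolds, and our purpose is to simplify their proof. We begin with the two kinds of ends.

\begin{definition}
An end of $(M,h)$ is \emph{Poincar\'e--Einstein} (PE) if it can be identified with $(0,\xi_0)_\xi\times\cL$, where $\cL$ is a closed $3$-manifold, so that $\xi^2h$ extends to a smooth metric on $[0,\xi_0)\times\cL$. The conformal class induced on $\{0\}\times\cL$ is its \emph{conformal infinity}.
\end{definition}

From now on $\cL\to\Sigma$ is a principal $\bS^1$-bundle over a closed oriented surface of positive genus. By a \emph{connection form} we mean a nonzero constant multiple of a principal connection.

\begin{definition}\label{def:cusp}
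Let $\gamma$ be a metric on $\Sigma$ with area form $\omega_\gamma$, and let $\theta$ be a connection form on $\cL$. Consider the following metrics $h_0$ on $(R,\infty)\times\cL$.
\begin{itemize}
\item \emph{AH cusp}: $h_0=dr^2+e^{-2r}(\theta^2+\gamma)$, where $\gamma$ is flat and $d\theta=0$.
\item \emph{ACH cusp}: $h_0=\frac12(dr^2+e^{-2r}\theta^2+e^{-r}\gamma)$, where $\gamma$ is flat and $d\theta=\pm\omega_\gamma$.
\item \emph{$\Sigma_\ttg$-cusp}: $h_0=\frac13(dr^2+e^{-2r}\theta^2+\gamma)$, where $\gamma$ is hyperbolic, and either $d\theta=\pm\omega_\gamma$, or $\cL=\Sigma\times\bS^1$ and $\theta$ is pulled back from $\bS^1$.
\end{itemize}
An end of $(M,h)$ is a cusp of one of these types if it can be identified with $(R,\infty)\times\cL$ so that $|\nabla_{h_0}^k(h-h_0)|_{h_0}=O(e^{-\delta_0r})$ for some $\delta_0>0$ and all $k\ge0$.
\end{definition}

These are the models of \cite[Definition 1.2]{LL2}, written without passing to the universal cover.\footnote{For the twisted $\Sigma_\ttg$-cusp we read the lattice in that definition as a lattice in the isometry group of $\widetilde{SL}(2,\mathbb R)$. This is necessary for all degrees to occur.} We prove the following three results, which are Theorems 1.3--1.5 of \cite{LL2}.

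\begin{theorem}\label{thm:AH}
Let $g^\sharp$ be any metric on $T^2$. Then $(0,\infty)\times T^3$ carries a complete anti-self-dual Einstein metric with one AH cusp and one PE end. The conformal infinity is represented by $g^\flat=\eta^2+g^\sharp$ for a connection form $\eta$ on $T^3\to T^2$.
\end{theorem}

\begin{theorem}\label{thm:ACH}
Let $g^\sharp$ be any metric on $T^2$, and let $\cL\to T^2$ have degree $\ell\ne0$. Then $(0,\infty)\times\cL$ carries complete Einstein metrics $h_1,h_2$, each with one ACH cusp and one PE end, such that $h_1$ is anti-self-dual and $h_2$ is not. Their conformal infinities are represented by $g^\flat_\nu=\eta_\nu^2+g^\sharp$ for connection forms $\eta_1,\eta_2$ on $\cL$.
\end{theorem}

\begin{theorem}\label{thm:Sigma}
Let $g^\sharp$ be any metric on a closed surface $\Sigma_\ttg$ of genus $\ttg\ge2$, and let $\cL\to\Sigma_\ttg$ have any degree $\ell\in\mathbb Z$. Then $(0,\infty)\times\cL$ carries a complete Einstein metric with one $\Sigma_\ttg$-cusp and one PE end. The conformal infinity is represented by $g^\flat=\eta^2+g^\sharp$ for a connection form $\eta$ on $\cL$.
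\end{theorem}

As in \cite{LL2}, each Einstein metric is conformal to an $\bS^1$-invariant K\"ahler metric which extends smoothly to the PE boundary and induces $g^\flat$ there. Anti-self-duality refers to the complex orientation. The form $\eta^2+g^\sharp$ says that $g^\flat$ is $\bS^1$-invariant, has quotient $g^\sharp$, and has orbits of constant length. The last property comes out of the construction in \cite{LL2}. We include it in the statements because without it the hyperbolic cusp itself would satisfy Theorem \ref{thm:AH}.

We also recover the uniqueness and the decay rates for the underlying boundary value problems \cite[Theorems 3.12 and 3.13]{LL2}. The classification, Dehn filling and degeneration results of \cite{LL2} are separate from the construction, and we do not revisit them.

\medskip

We now describe the method. An ansatz going back to LeBrun, Przanowski and Tod \cite{LeBrun,Prz,Tod} produces an Einstein metric from a solution $U$ of a (twisted) Toda equation, provided that a function $W$, built from $U$ and its first derivative, is positive. The analysis in \cite[Section 5]{LL2} has three stages. A continuity method, with a study of the adjoint linearized operator, gives existence. An $H^{-1}$ energy inequality and interpolation give decay and stability with respect to the boundary data. A second continuity method then gives $W>0$; it is open by stability, and closed by the Bochner formula on the Einstein manifold. We use two observations instead.
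\begin{enumerate}
\item Write $U=\bar U(1+w)$, where $\bar U$ is the model solution. In a coordinate $t$ given by one formula in all cases, $w$ solves a divergence-form equation and has mean zero on each slice. Freezing one coefficient solves this equation, and multiplying it by $w$ proves decay.
\item The function $F=WU$ satisfies the linear equation $F_{\xi\xi}+\Delta W=0$. This makes the integral over $\Sigma$ of the negative part of $F$ a convex function of $\xi$. That function vanishes near both ends, so it is zero.
\end{enumerate}
The second observation deals with one solution at a time. Hence we never have to compare solutions with different boundary data, and the stability theory drops out.

The reduction, the model solutions, and the plan of dividing by them and exhausting a half-cylinder are taken from Li and Liu \cite{LL1,LL2}. The convexity is a form of Kato's inequality \cite{Kato}. Its closest precedent is in the work of Chang and Liu \cite{CL} on the untwisted Toda equation over $\bS^2$, which concerns fillings without cusps. They apply it to the difference of two solutions \cite[Lemma 2.1]{CL}, and deduce the monotonicity of $\xi^{-2}U$, that is $W\ge0$, from a scaling symmetry \cite[Corollary 2.3]{CL}. The twisted equation lacks this symmetry. Applying Kato's inequality directly to the equation for $W$ covers both equations. Chang and Liu also use a differential inequality for the $L^2$ norm on slices, to obtain an a priori bound \cite[Lemma 3.2]{CL}.

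Section \ref{sec:background} verifies the ansatz. Section \ref{sec:model} lists the model solutions and derives the equation for $w$. Section \ref{sec:solve} contains the analysis, and Section \ref{sec:metrics} completes the proofs of Theorems \ref{thm:AH}--\ref{thm:Sigma}. Apart from uniformization, Hodge theory and standard curvature formulas, we quote only textbook elliptic theory.

\subsection*{Conventions}
\begin{itemize}
\item $g_\Sigma$ is a metric of constant curvature $K\in\{0,-1\}$ on $\Sigma$, with area form $\oS$. Integrals over $\Sigma$ are taken with respect to $\oS$.
\item The operators $\dS$, $\nabla$, $\operatorname{div}$, $\Delta$ and $*$ act along $(\Sigma,g_\Sigma)$, and $\dS{*}\dS f=(\Delta f)\oS$.
\item $\epsilon\in\{0,1\}$ and $D(\xi)=1-\epsilon\xi^3$. We put $I=[0,\infty)$ if $\epsilon=0$, and $I=[0,1)$ if $\epsilon=1$.
\end{itemize}

\section{Background}\label{sec:background}

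For a positive function $U$ on $I\times\Sigma$, the (twisted) Toda system is
\begin{equation}\label{eq:toda}
U_{\xi\xi}+\Delta\log U=2K+12\epsilon\xi F,\qquad DF=U-\tfrac12\xi U_\xi .
\end{equation}
The second equation defines $F$, and we set $W=F/U$. For $\epsilon=0$ this is the Type I system of \cite{LL2}, with $U=e^v$. For $\epsilon=1$ it is the Type II system, whose variables are $\xi_*\xi$ and $e^v=\xi_*^2U$ with $\xi_*=-\sqrt[3]{12}$. The next proposition is known \cite{LeBrun,Tod,LL1}; we include the computation.

\begin{proposition}\label{prop:ansatz}
Every smooth positive solution of \eqref{eq:toda} satisfies
\begin{equation}\label{eq:linear}
F_{\xi\xi}+\Delta W=0.
\end{equation}
Suppose that $W>0$, and that $\eta$ is a connection form on $I\times\cL\to I\times\Sigma$ with
\begin{equation}\label{eq:deta}
d\eta=F_\xi\,\oS-d\xi\wedge*\dS W.
\end{equation}
Then $g=Wd\xi^2+W^{-1}\eta^2+Fg_\Sigma$ is K\"ahler, and $h=\xi^{-2}g$ satisfies $\Ric_h=-3h$ on $\{\xi>0\}$. The self-dual Weyl curvature of $h$ vanishes identically if $\epsilon=0$, and nowhere if $\epsilon=1$.
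\end{proposition}

\begin{proof}
Put $v=\log U$. The definition of $F$ gives $DW=1-\frac12\xi v_\xi$ and $(DF)_{\xi\xi}=-\frac12\xi U_{\xi\xi\xi}$. Hence
\[
(DF)_{\xi\xi}+D\Delta W=-\tfrac12\xi(12\epsilon\xi F)_\xi=D''F+2D'F_\xi,
\]
which is \eqref{eq:linear}.

Write $g_\Sigma=e^\sigma|dz|^2$ locally, and let $J$ be the almost complex structure with $(1,0)$-forms $Wd\xi+i\eta$ and $dz$. By \eqref{eq:deta}, both $\Theta=(Wd\xi+i\eta)\wedge dz$ and $\omega=d\xi\wedge\eta+F\oS$ are closed. So $J$ is integrable, $g$ is K\"ahler with K\"ahler form $\omega$, and $\Theta$ is a holomorphic volume form. Since $|\Theta|_g^2$ is a constant multiple of $e^{-v-\sigma}$, the Ricci form is
\[
\rho=K\oS-\tfrac12dd^cv,\qquad d^cv=v_\xi W^{-1}\eta+*\dS v .
\]
The Laplacian of $g$ on invariant functions is $F^{-1}(\partial_\xi U\partial_\xi+\Delta)$. Taking the trace of $\rho$ therefore gives
\[
s_g=F^{-1}(2K-U_{\xi\xi}-\Delta v)=-12\epsilon\xi.
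\]
On a K\"ahler surface the self-dual Weyl curvature has eigenvalues $s_g/6$, $-s_g/12$, $-s_g/12$ \cite{Der}. By conformal invariance, this proves the last assertion.

The conformal change formula reads
\begin{equation}\label{eq:conformal}
\Ric_h=\Ric_g+2\xi^{-1}\operatorname{Hess}_g\xi+\bigl(\xi^{-1}\Delta_g\xi-3\xi^{-2}|d\xi|_g^2\bigr)g.
\end{equation}
As $\xi$ is a Hamiltonian for the isometric circle action, its Hessian is $J$-invariant, with associated $2$-form $\frac12dd^c\xi$. So $h$ is Einstein if $\rho+\xi^{-1}dd^c\xi$ is pointwise a multiple of $\omega$. From $d^c\xi=W^{-1}\eta$ and $\frac12\xi v_\xi=1-DW$ we get
\[
\tfrac12d^cv=\xi^{-1}d^c\xi-\xi^{-1}D\eta+\tfrac12{*}\dS v.
\]
Apply $d$ and use \eqref{eq:deta}. The terms in $d\xi\wedge*\dS W$ cancel, leaving
\[
\rho+\xi^{-1}dd^c\xi=\lambda\,d\xi\wedge\eta+\bigl(K-\tfrac12\Delta v+\xi^{-1}DF_\xi\bigr)\oS,
\qquad \lambda=\xi^{-2}(W^{-1}-1-2\epsilon\xi^3).
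\]
By \eqref{eq:toda}, $K-\frac12\Delta v=\frac12U_{\xi\xi}-6\epsilon\xi F$ and $DF_\xi=\frac12(U_\xi-\xi U_{\xi\xi})+3\epsilon\xi^2F$. So the coefficient of $\oS$ is $\frac12\xi^{-1}U_\xi-3\epsilon\xi F=\lambda F$, and $h$ is Einstein. Finally, multiply \eqref{eq:conformal} by $\xi^2$ and let $\xi\to0$. Since $|d\xi|_g^2=W^{-1}=1$ at $\xi=0$, the Einstein constant is $-3$.
\end{proof}

\section{Model solutions and the boundary value problem}\label{sec:model}

\subsection{The model solutions}
For constants $b>0$ and $c$, the functions
\[
\bar U=b+2c\xi+K\xi^2+\epsilon(2b\xi^3+c\xi^4),\qquad \bar F=b+c\xi
\]
solve \eqref{eq:toda}. We need the four cases of Table \ref{tab}, which correspond to the problems (BVP1)--(BVP4) of \cite{LL2}. In each of them $\bar U$ and $\bar F$ are positive on $I$.

Near the open end of $I$, put $r=\log\xi$ if $\epsilon=0$, and $r=-\log(1-\xi)$ if $\epsilon=1$. We write $f\simeq Ce^{pr}$ if $f=Ce^{pr}\phi(e^{-r})$, where $C>0$ and $\phi$ is smooth near $0$ with $\phi(0)=1$. Such relations can be multiplied and raised to real powers. They imply that $e^{-pr}f-C$ and $\partial_r\log f-p$ are $O(e^{-r})$, together with all their $r$-derivatives.

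\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccccc}
\toprule
Case&$\epsilon$&$K$&$c$&$\bar U$&$\bar U\simeq$&$\bar F\simeq$&$\kappa$\\
\midrule
1&$0$&$0$&$0$&$b$&$b$&$b$&$1$\\
2&$0$&$0$&$>0$&$b+2c\xi$&$2ce^r$&$ce^r$&$\frac12$\\
3&$1$&$0$&$-b$&$b(1-\xi)^3(1+\xi)$&$2be^{-3r}$&$be^{-r}$&$\frac12$\\
4&$1$&$-1$&$\frac13-b$&$b(1-\xi)^3(1+\xi)+\frac13\xi(1-\xi)^2(2+\xi)$&$e^{-2r}$&$\frac13$&$0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The model solutions. The last column defines $\kappa$.}\label{tab}
\end{table}

Let $\bar\eta$ be a connection form on $\cL$ with $d\bar\eta=c\,\oS$, taken to be a product form if $c=0$. The model Einstein metric is
\[
\bar h=\xi^{-2}\bigl(\bar F\bar U^{-1}d\xi^2+\bar U\bar F^{-1}\bar\eta^2+\bar Fg_\Sigma\bigr).
\]
By Table \ref{tab}, its coefficients of $dr^2$, $\bar\eta^2$ and $g_\Sigma$ are related by $\simeq$ to those of
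\begin{equation}\label{eq:h0}
h_0=\begin{cases}
dr^2+e^{-2r}\bar\eta^2+be^{-2r}g_\Sigma&\text{in Case 1},\\
\frac12dr^2+2e^{-2r}\bar\eta^2+|c|e^{-r}g_\Sigma&\text{in Cases 2 and 3},\\
\frac13dr^2+3e^{-2r}\bar\eta^2+\frac13g_\Sigma&\text{in Case 4}.
\end{cases}
\end{equation}
The first metric is an AH cusp. The second is an ACH cusp, with $\theta=2\bar\eta$ and $\gamma=2|c|g_\Sigma$. The third is a $\Sigma_\ttg$-cusp; when $c\neq0$, a translation of $r$ normalizes $d\theta$ to $\pm\oS$.

\subsection{The boundary value problem}
In all four cases define
\[
t=\int_0^\xi\bar U^{-1/2}\,d\xi,\qquad \mu=\bar U^{3/2}D^{-2},\qquad B=\partial_t\log\mu .
\]
Table \ref{tab} gives, with various positive constants $C$,
\begin{equation}\label{eq:orders}
\frac{dt}{dr}\simeq Ce^{\kappa r},\qquad \bar F\,\frac{dr}{d\xi}\simeq Ce^{(1-2\kappa)r}.
\end{equation}
So $t$ ranges over $[0,\infty)$, and both $r$ and $e^{\kappa r}$ are $O(t)$. Also $\mu\simeq Ce^{pr}$, with $p=0,\frac32,-\frac52,-1$ in the four cases. Since $\partial_t=(dt/dr)^{-1}\partial_r$ and $\kappa\ge0$, the function $B$ and all its $t$-derivatives are bounded.

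Eliminating $F$ from \eqref{eq:toda} gives
\[
U_{\xi\xi}-2D^{-1}D'U_\xi-12\epsilon\xi D^{-1}U+\Delta\log U=2K.
\]
Substitute $U=\bar U(1+w)$ and use that $\bar U$ is a solution. We obtain
\[
\bar Uw_{\xi\xi}+2(\bar U'-\bar UD'/D)w_\xi+2Kw+\Delta\log(1+w)=0.
\]
Since $w_{tt}=\bar Uw_{\xi\xi}+\frac12\bar U'w_\xi$, the Dirichlet problem for \eqref{eq:toda} becomes
\begin{equation}\label{eq:bvp}
w_{tt}+Bw_t+\operatorname{div}\Bigl(\frac{\nabla w}{1+w}\Bigr)+2Kw=0
\quad\text{on }[0,\infty)\times\Sigma,\qquad w|_{t=0}=w_0 .
\end{equation}

\section{Solving the boundary value problem}\label{sec:solve}

The following theorem contains the analytic part of the construction.

\begin{theorem}\label{thm:pde}
Fix one of the four cases, and let $w_0\in C^\infty(\Sigma)$ satisfy $w_0>-1$ and $\int_\Sigma w_0=0$. Then \eqref{eq:bvp} has a smooth solution $w$ such that:
\begin{enumerate}
\item[(a)] $\min w_0\le w\le\max w_0$, and $\int_\Sigma w(t,\cdot)=0$ for every $t$;
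\item[(b)] for some $\delta>0$, $w$ and all its derivatives on $[0,\infty)_t\times\Sigma$ are $O(e^{-\delta t})$;
\item[(c)] the function $W$ associated with $U=\bar U(1+w)$ is positive on $I\times\Sigma$.
\end{enumerate}
\end{theorem}

We use the following local estimates for a bounded weak solution of a linear, uniformly elliptic, divergence-form equation with smooth Dirichlet data. If the coefficients are bounded, the solution is $C^\alpha$ up to the boundary for some $\alpha>0$ \cite[Theorems 8.24 and 8.29]{GT}. If they are $C^{k,\alpha}$ with $k\ge0$, it is $C^{k+1,\alpha}$ \cite[\S8.11 and Chapter 6]{GT}. The bounds depend only on the ellipticity, the coefficients, the data and the supremum of the solution. In the interior, they are linear in the $L^2$ norm of the solution on a slightly larger set.

\subsection{Existence and decay}

\begin{proof}[Proof of Theorem \ref{thm:pde}(a) and (b)]
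Fix $T\ge2$. Let $\mathcal C$ be the closed convex set of continuous functions on $[0,T]\times\Sigma$ with values in $[\min w_0,\max w_0]$. This interval contains $0$. For $z\in\mathcal C$, let $Sz$ be the weak solution $w$ of the linear problem
\begin{equation}\label{eq:frozen}
(\mu w_t)_t+\mu\operatorname{div}\Bigl(\frac{\nabla w}{1+z}\Bigr)+2K\mu w=0,\qquad w|_{t=0}=w_0,\quad w|_{t=T}=0 .
\end{equation}
Since $K\le0$, it exists uniquely by the Lax--Milgram theorem, and it takes values in $[\min w_0,\max w_0]$ by the weak maximum principle. After division by $\mu$, the ellipticity and the coefficient bounds do not depend on $z$ or $T$. So $Sz$ has a $C^\alpha$ bound independent of $z$ and $T$, and $S$ maps $\mathcal C$ into a compact subset of $\mathcal C$.

The map $S$ is continuous. Indeed, if $z_j\to z$ uniformly, testing the difference of the equations with $Sz_j-Sz$ gives $Sz_j\to Sz$ in $H^1$, and the $C^\alpha$ bound makes the convergence uniform. By Schauder's fixed point theorem \cite[Corollary 11.2]{GT}, $S$ has a fixed point $w=w^T$. Its coefficient $(1+w)^{-1}$ is as regular as $w$. So, by induction, $w$ is smooth and each of its derivatives is bounded independently of $T$.

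The function $a(t)=\int_\Sigma w$ satisfies $a''+Ba'+2Ka=0$ and $a(0)=a(T)=0$. Hence $a\equiv0$ by the maximum principle. Now let $E(t)=\int_\Sigma w^2$, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Multiplying the equation by $w$ and using the Poincar\'e inequality on $\Sigma$, we find
\begin{equation}\label{eq:energy}
E''+BE'=2\int_\Sigma\Bigl(w_t^2+\frac{|\nabla w|^2}{1+w}-2Kw^2\Bigr)\ge\Lambda E,
\qquad\Lambda=\frac{2\lambda_1}{1+\max w_0}.
\end{equation}
Choose $\delta>0$ with $4\delta^2+2\delta\sup|B|\le\Lambda$. Then $E-E(0)e^{-2\delta t}$ also satisfies the inequality \eqref{eq:energy}, so it has no positive interior maximum. It is nonpositive at $0$ and $T$. Thus $E(t)\le E(0)e^{-2\delta t}$.

As $T\to\infty$, a subsequence of $w^T$ converges smoothly on compact sets to a solution $w$ of \eqref{eq:bvp}. The limit satisfies (a), has bounded derivatives, and obeys the same bound on $E$. Regard \eqref{eq:bvp} as a linear equation for $w$. The interior estimates on $[t-1,t+1]\times\Sigma$ then turn the $L^2$ decay into (b).
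\end{proof}

We record the decay in the coordinate $r$. Call a function on $\{r>R\}\times\Sigma$ \emph{small} if it and each of its derivatives in $r$ and along $\Sigma$ is $O(t^Ne^{-\delta t})$, where $N$ may depend on the derivative. Smallness is preserved by sums, products, differentiation, and composition with smooth functions vanishing at $0$. It is also preserved under multiplication by $e^{\kappa r}$, or by a function of $r$ that is bounded with all its derivatives. By (b) and \eqref{eq:orders}, $w$ is small.

The definition of $F$ can be written as $DF=-\frac12\xi^3(\xi^{-2}U)_\xi$. Therefore
\begin{equation}\label{eq:q}
F=\bar F(1+q),\qquad q=w+\frac{w_r}{\partial_r\log(\xi^{-2}\bar U)} .
\end{equation}
By Table \ref{tab}, the denominator tends to $-2,-1,-3,-2$ in the four cases and has bounded derivatives. So $q$ is small.

\subsection{Positivity of $W$}
Here is the form of Kato's inequality that we need; compare \cite[Lemma 2.1]{CL}.

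\begin{lemma}\label{lem:convex}
Let $f,G$ be smooth functions on $(s_1,s_2)\times\Sigma$ with $\{f<0\}=\{G<0\}$, and suppose that $f_{ss}+\Delta G\le0$ on this set. Then $m(s)=\int_\Sigma\max(-f,0)$ is convex.
\end{lemma}

\begin{proof}
Fix $s_0$, and let $\Omega=\{G(s_0,\cdot)<0\}\subset\Sigma$. Take smooth nonincreasing functions $\chi_j:\mathbb R\to[0,1]$ converging pointwise to the indicator function of $(-\infty,0)$. At $s=s_0$,
\[
\int_\Omega\Delta G=\lim_j\int_\Sigma\chi_j(G)\Delta G=-\lim_j\int_\Sigma\chi_j'(G)|\nabla G|^2\ge0 .
\]
So the smooth function $m_0(s)=-\int_\Omega f(s,\cdot)$ has $m_0''(s_0)\ge0$. Moreover $m_0\le m$, with equality at $s_0$. Hence, for $\tau>0$ and any affine function $L$, the function $m+\tau s^2-L$ has no local maximum at $s_0$. Since $s_0$ is arbitrary, the continuous function $m+\tau s^2$ lies below its chords. Now let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}(c)]
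The functions $F$ and $W=F/U$ have the same sign. By \eqref{eq:linear} and Lemma \ref{lem:convex}, $\int_\Sigma\max(-F,0)$ is convex in $\xi$. It vanishes near $\xi=0$, because $W=1$ at $\xi=0$. It vanishes near the other end of $I$ by \eqref{eq:q}. So it vanishes identically, and $W\ge0$.

Equation \eqref{eq:linear} is the linear elliptic equation $(UW)_{\xi\xi}+\Delta W=0$. By the strong maximum principle, a nonnegative solution with an interior zero vanishes identically, whatever the sign of the zeroth-order coefficient \cite[\S3.2]{GT}. Thus $W>0$.
\end{proof}

\subsection{Uniqueness}
This subsection is not needed for Theorems \ref{thm:AH}--\ref{thm:Sigma}.

\begin{proposition}\label{prop:unique}
Let $\tilde w$ be a smooth solution of \eqref{eq:bvp} with $\log(1+\tilde w)$ bounded. In Case 2, assume also that $\int_\Sigma\tilde w(t,\cdot)=0$ for all $t$. Then $\tilde w=w$.
\end{proposition}

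\begin{proof}
Put $s=\int_0^t\mu^{-1}dt$, $f=\tilde w-w$ and $G=\mu^2\log\frac{1+\tilde w}{1+w}$. Then $f_{ss}+\Delta G=-2K\mu^2f$. Lemma \ref{lem:convex} applies to $(f,G)$ and to $(-f,-G)$, so $\int_\Sigma|f|$ is convex in $s$. It is bounded and vanishes at $s=0$.

In Cases 1, 3 and 4, $\mu$ is bounded, so $s$ ranges over $[0,\infty)$. This forces $f=0$. In Case 2, $E=\int_\Sigma\tilde w^2$ is bounded and satisfies \eqref{eq:energy} for some $\Lambda>0$. Choose $\delta$ as before, compare $E$ with $E(0)e^{-2\delta t}+\tau e^{2\delta t}$, and let $\tau\to0$. This shows that $E\to0$. So $\int_\Sigma|f|$ tends to zero at both ends, and again $f=0$.
\end{proof}

The extra assumption in Case 2 only fixes the parameter $c$, since $\fint_\Sigma U$ is affine in $\xi$ when $\epsilon=K=0$. In the four cases $t$ is comparable, near the cusp, to $\xi$, $\xi^{1/2}$, $(1-\xi)^{-1/2}$ and $-\log(1-\xi)$. So Theorem \ref{thm:pde} and Proposition \ref{prop:unique} give Theorems 3.12 and 3.13 of \cite{LL2}.

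\section{The Einstein metrics and their asymptotics}\label{sec:metrics}

\begin{proof}[Proof of Theorems \ref{thm:AH}--\ref{thm:Sigma}]
By uniformization, $g^\sharp=e^\varphi g_\Sigma$. Put $b=\fint_\Sigma e^\varphi$ and $w_0=e^\varphi/b-1$. We use Case 1 for Theorem \ref{thm:AH}, Case 2 with any $c>0$ for $h_1$, Case 3 for $h_2$, and Case 4 for Theorem \ref{thm:Sigma}.

Multiplying $g^\sharp$ by a positive constant does not affect the statements, since we can rescale $g^\flat$ and the K\"ahler metric and keep $h$. So in Case 4 we may assume that $b=\frac13$ if $\ell=0$, and $b\ne\frac13$ otherwise. Then, in every case, $c=0$ exactly when $\cL$ has degree zero. By Hodge theory $\cL$ has a principal connection whose curvature is a constant multiple of $\oS$. Rescaling it gives a connection form $\bar\eta$ with $d\bar\eta=c\,\oS$, as required in Section \ref{sec:model}.

\smallskip
\emph{The metric and its PE end.} Let $U=\bar U(1+w)$ be given by Theorem \ref{thm:pde}. By (a), $\fint_\Sigma U=\bar U$, and hence $\fint_\Sigma F=b+c\xi$. So there is a smooth function $\psi$ on $I\times\Sigma$ with
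\[
\Delta\psi=F_\xi-c,\qquad\int_\Sigma\psi=0 .
\]
By \eqref{eq:linear}, $\Delta(\psi_\xi+W)=0$, so $\dS\psi_\xi=-\dS W$. Therefore
\[
\eta=\bar\eta+*\dS\psi
\]
satisfies \eqref{eq:deta}. Since $W>0$, Proposition \ref{prop:ansatz} gives an Einstein metric $h=\xi^{-2}g$ on the interior of $I\times\cL$, which is diffeomorphic to $(0,\infty)\times\cL$. It is anti-self-dual in Cases 1 and 2, and not in Cases 3 and 4. The K\"ahler metric $g$ is smooth up to $\xi=0$, where $W=1$ and $F=e^\varphi$. So this end is PE, and $g$ induces $g^\flat=(\eta|_{\xi=0})^2+g^\sharp$ on the boundary.

\smallskip
\emph{The cusp.} Let $\sigma^2,\sigma^3$ be an orthonormal coframe of $g_\Sigma$. Take it parallel if $K=0$, and from a fixed finite atlas with relatively compact charts if $K=-1$. The metric $h_0$ in \eqref{eq:h0} has constant coefficients in the coframe
\[
e^0=dr,\qquad e^1=e^{-r}\bar\eta,\qquad e^i=e^{-\kappa r}\sigma^i\quad(i=2,3).
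\]
We have $de^1=-e^0\wedge e^1+ce^{(2\kappa-1)r}e^2\wedge e^3$ and $de^i=-\kappa e^0\wedge e^i+e^{-\kappa r}d\sigma^i$. The structure functions are constant in Cases 1--3. In Case 4, where $\kappa=0$, they are bounded with all derivatives. So the connection coefficients of $h_0$ and all their frame derivatives are bounded. It therefore suffices to estimate the frame derivatives of the components of $h-h_0$.

By \eqref{eq:q},
\[
h=A_0\frac{1+q}{1+w}(e^0)^2+A_1\frac{1+w}{1+q}\bigl(e^1+*\dS(e^{-r}\psi)\bigr)^2+A_2(1+q)\bigl((e^2)^2+(e^3)^2\bigr).
\]
Here $A_0,A_1,A_2$ are the coefficients of $\bar h$, and they are related by $\simeq$ to the constant coefficients of $h_0$. Next,
\[
\Delta(e^{-r}\psi)=e^{-r}(\bar Fq)_\xi=e^{-r}\bar F\,\frac{dr}{d\xi}\,\bigl(q_r+q\,\partial_r\log\bar F\bigr),
\]
which is small by \eqref{eq:orders}. Elliptic estimates on $\Sigma$, applied to each $r$-derivative, show that $e^{-r}\psi$ is small. The components of $*\dS(e^{-r}\psi)$ are $e^{\kappa r}$ times derivatives of this function along $\Sigma$, so they are small too.

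Thus each component of $h-h_0$ is the sum of a small function and a function of $r$ that is $O(e^{-r})$ with all its derivatives. On $\bS^1$-invariant functions, the dual frame acts by $\partial_r$, by zero, and by $e^{\kappa r}$ times derivatives along $\Sigma$. These operations preserve both classes of functions. Since $r=O(t)$, there is a $\delta_0>0$ such that, for every $k\ge0$,
\[
|\nabla_{h_0}^k(h-h_0)|_{h_0}=O(e^{-r}+e^{-\delta t/2})=O(e^{-\delta_0r}).
\]
By \eqref{eq:h0}, this end is an AH cusp in Case 1, an ACH cusp in Cases 2 and 3, and a $\Sigma_\ttg$-cusp in Case 4. PE ends and cusps are complete, so $h$ is complete.
\end{proof}

\end{document}
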